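\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\rset{\mathbb{R}}
\def\zset{\mathbb{Z}}
\def\rmi{\mathrm{i}}
\def\fmin{f_{\min}}
\def\LWE{\mathrm{LWE}}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The computational Nyquist limit]{Frequency estimation from irregular samples: the computational Nyquist limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frequency estimation; Irregular sampling; Semiparametric efficiency; Periodogram; Computational complexity; Learning with errors.}

\begin{abstract}
A periodic function of unknown shape is observed in noise at $n$ random times, and its fundamental frequency lies in a band of width $F$. Scanning a periodogram over this band takes about $nF$ operations. We construct an asymptotically efficient estimator which is computed in time $(n+F^{1/\log_2\log n})^{1+o(1)}$. This is almost linear in $n$ for every polynomial band, and up to $F=n^{\log_2\log n}$. Conversely, we reduce the learning with errors problem to frequency estimation in Gaussian noise. If that problem is exponentially hard, the frequency can be estimated in polynomial time if and only if $F=n^{O(\log\log n)}$. The estimator rests on a peak-finding algorithm which is valid for arbitrary data, provided that the spectral window has small sidelobes.
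\end{abstract}

\maketitle

\section{Introduction}

Light curves of variable stars, and many records of biological rhythms, are periodic signals measured at times which the observer does not control. A standard model for such data is
\begin{equation}\label{eq:Y}
Y_j=s(f_\star X_j)+\varepsilon_j,\qquad j=1,\dots,n\;,
\end{equation}
where the shape $s$ is an unknown function with least period $1$, the times $X_j$ form a renewal process, and the $\varepsilon_j$ are errors. One wants an estimator of the fundamental frequency $f_\star$ which is both accurate and cheap to compute, knowing only that $f_\star$ lies in a band $[\fmin,F]$.

Accuracy is well understood when the band is fixed. \citet*{HRR} showed that a least-squares estimator, restricted to a shrinking neighborhood of $f_\star$, converges at rate $n^{-3/2}$ with the optimal variance. \citet*{LMR} proposed the cumulated Lomb-Scargle periodogram as a simpler criterion. Over a fixed band which contains exactly one of the numbers $f_\star/l$, $l\ge1$, its maximizer estimates that number at the same rate but is not efficient; see also \cite{HL}. For continuous observation, see \cite{Gol} and \cite{Ser}.

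Random sampling, however, has no Nyquist frequency, so nothing in the model limits $F$ (\cite{EB,VdP}). What limits a search is its cost. The peaks of the criteria above have width about $1/n$, so a scan visits about $nF$ trial frequencies. Fast transforms (\cite{PR}) reduce the cost of each trial but not their number. Time differencing (\cite{Atw}), hierarchical search (\cite{MBR}) and lattice methods (\cite{GPZ}) give large savings in pulsar searches, but we know of no guarantee of cost $nF^{o(1)}$ for model~(\ref{eq:Y}). Sparse Fourier algorithms (\cite{KM,CKPS}) have a cost polynomial in $\log F$, but they choose their own sampling times.

Here we determine how wide a band can be searched. We construct an estimator of $f_\star$ which has the optimal asymptotic variance and is computed in time
\begin{equation}\label{eq:cost}
\left(n+F^{1/\log_2\log n}\right)^{1+o(1)}\;.
\end{equation}
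It uses no starting value and no knowledge of $s$, of the noise level or of the sampling law. For $F=n^{10}$, say, the cost falls from $n^{11}$ to $n^{1+o(1)}$. We then show that any estimator which locates $f_\star$ to within ten percent yields an algorithm for the learning with errors (LWE) problem of \cite{Reg09}. Under the exponential hardness hypothesis for LWE, the two results meet: polynomial time suffices if and only if
\begin{equation}\label{eq:limit}
\log F=O(\log n\,\log\log n)\;.
\end{equation}
This limit is computational and not statistical, since our estimator remains efficient for $F=\exp(n^{1/13})$.

The tools come from learning theory and cryptography. Repeated differencing of samples is due to \citet*{BKW}, and to \cite{Ble} for cyclic groups; \cite{KF} apply it to LWE. Creating samples by adding old ones is due to \cite{Lyu}, and the tree search to \cite{KM}. The closest antecedent of our peak-finding theorem is the list decoder for unbiased binary codes of \cite{KS}; see also \cite{FGKP}. Our theorem is its counterpart for real times and frequencies. On the side of lower bounds, \cite{Reg04} and \cite{BLPRS} related lattice problems to one-dimensional problems with noise in the \emph{phase}, and \citet[Section~3.4]{GLS} explain why finding large Fourier coefficients from random samples should be hard. \cite{SZB} and \cite{LZZ} treat periodic regression in high dimension with small noise. To reach~(\ref{eq:limit}) we need model~(\ref{eq:Y}) itself, with renewal times, additive Gaussian noise of fixed variance, and a sample size exponential in the dimension of the LWE problem.

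Section~\ref{results} contains the estimator, the theorems and outlines of their proofs. Complete proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{results}

Write $e(x)=\exp(2\rmi\pi x)$ and $c_k=\int_0^1s(u)e(-ku)\,du$. For $p\le n$ and $\nu\in\rset$, define
$$
\hat c_p(\nu)=\frac1p\sum_{j=1}^pY_j\,e(-\nu X_j)\;,\qquad W_p(\nu)=\frac1p\sum_{j=1}^pe(-\nu X_j)\;.
$$
Thus $|\hat c_n|^2$ is the periodogram, in the form used by \cite{LMR}, and $W_n$ is the spectral window. An \emph{operation} is an access to an observation or to memory, a random draw, an arithmetic operation or an evaluation of an elementary function. \emph{Time} counts bit operations of a classical randomized machine with random access memory; reading an observation to $b$ binary places costs $b$.

The first theorem involves no statistical model. It finds the peaks of the periodogram among $N$ trial frequencies without visiting them all.

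\begin{theo}\label{theo:peaks}
There is a randomized algorithm such that, for every $\delta>0$, the following holds for some $Q_\delta$. Let $N\ge2$ be an integer, $\theta\in\rset$, $L>0$, $0<\lambda\le1/2$ and $1/N\le\eta<1$, with
$$
Q=\frac{\log(1/\eta)}{\log(1/\lambda)}\ge Q_\delta\;.
$$
Let $(X_j,Y_j)_{j\le n}$ be any real numbers such that $n^{-1}\sum_jY_j^2\le1$ and
\begin{equation}\label{eq:window}
|W_n(lL)|\le\eta\;,\qquad l=1,\dots,N^3\;.
\end{equation}
Then the algorithm performs at most $N^{(1+\delta)/\log_2Q}$ operations. With probability at least $1-1/N$, it returns a subset of $\{0,\dots,N-1\}$ which contains every $l$ in this range with $|\hat c_n(\theta+lL)|\ge\lambda$, and no $l$ with $|\hat c_n(\theta+lL)|<\lambda/2$.
\end{theo}

\begin{proof}[Proof (sketch)]
We round the times into a cyclic group of order about $N$. By~(\ref{eq:window}), a sum of a few times drawn at random is almost uniform on this group. Subtracting pairs of such sums which are congruent modulo $B$ divides the order of the group by $B$, and squares the height of each peak. About $\log_2Q$ squarings can be afforded, so that $B\approx N^{1/\log_2Q}$ suffices to reach any subgroup. The peaks are then found one binary digit at a time. The details are in Section~\ref{sec:peaks}.
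\end{proof}

\begin{remark}
Condition~(\ref{eq:window}) holds for any schedule with random jitter. Let $X_j=x_j+U_j/L$, where the $x_j$ are arbitrary and the $U_j$ are independent and uniform on $[0,1]$. Hoeffding's inequality gives~(\ref{eq:window}) with probability $1-1/N$ as soon as $\eta\ge C(\log N/n)^{1/2}$. Note also that the signal may have several periods and that the noise is arbitrary.
\end{remark}

We now return to model~(\ref{eq:Y}), under the following assumptions.
\begin{enumerate}
\item[(H1)] The function $s$ is real-valued and continuous, has least period $1$, and $\sum_k|k||c_k|<\infty$.
\item[(H2)] $X_j=V_1+\dots+V_j$, where the $V_j$ are i.i.d. and non-negative, with mean $\mu$ and finite variance. The function $\Phi(\nu)=\PE[e(\nu V_1)]$ satisfies $\sup_{|\nu|\ge b}|\Phi(\nu)|<1$ for all $b>0$.
\item[(H3)] The $\varepsilon_j$ are i.i.d., centered, with variance $\sigma^2\in(0,\infty)$, and independent of $\{X_j\}$.
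\end{enumerate}
The shape, the two laws and $\fmin>0$ are fixed. The upper end of the band is an integer $F_n$, and $f_\star\in[\fmin,F_n]$ may depend on $n$. Put
\begin{equation}\label{eq:tuning}
K=\lceil\log n\rceil\;,\qquad N=n^3F_n\;,\qquad m=\left\lceil\max\left\{n^{1/\log\log n},(\log N)^4\right\}\right\rceil\;.
\end{equation}
If $\log F_n\le n^{1/13}$, then $m^3\le n$ for large $n$. Let $\bar X_p=p^{-1}\sum_{j\le p}X_j$ and
$$
v_p=\frac1p\sum_{j=1}^p(X_j-\bar X_p)^2\;,\qquad \hat d_p(\nu)=\frac1p\sum_{j=1}^p(X_j-\bar X_p)Y_j\,e(-\nu X_j)\;.
$$
The estimator is built in four steps.
\begin{enumerate}[1.]
\item \emph{Search.} For each $\theta\in\{i/m^6:0\le i<m^6\}$, apply Theorem~\ref{theo:peaks} to $(X_j,Y_j/K)_{j\le m^3}$ with $L=1$, $\lambda=K^{-2}$ and $\eta=1/m$. Let $\mathcal L$ be the set of all frequencies $\theta+l\ge\fmin/2$ so obtained, and let $\nu_1=\min\mathcal L$.
\item \emph{Harmonic number.} Let $\hat k$ be the least $k\in\{1,\dots,K\}$ such that, for every $\nu\in\mathcal L$, some $l\in\{1,\dots,K^2\}$ satisfies $|k\nu-l\nu_1|\le1/m$.
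\item \emph{Refinement.} Start from $\nu=\nu_1$. For $p=m,2m,4m,\dots$ less than $n$, and finally for $p=n$, replace $\nu$ by
$$
\nu+(2\pi v_p)^{-1}\operatorname{Im}\{\hat d_p(\nu)/\hat c_p(\nu)\}\;.
$$
Let $\tilde f$ be the last value of $\nu$ divided by $\hat k$.
\item \emph{Scoring.} With $t_j=X_j-\bar X_n$ and $\hat s(u)=\sum_{|k|\le K}\hat c_n(k\tilde f)e(ku)$, set
\begin{equation}\label{eq:fhat}
\hat f_n=\tilde f+\frac{\sum_{j=1}^nt_j\,\hat s'(\tilde fX_j)\{Y_j-\hat s(\tilde fX_j)\}}{\sum_{j=1}^nt_j^2\,\hat s'(\tilde fX_j)^2}\;.
\end{equation}
\end{enumerate}
If some step is undefined, we set $\hat f_n=\fmin$.

\begin{theo}\label{theo:CLT}
Assume (H1)--(H3) and $\log F_n\le n^{1/13}$. Then $\hat f_n$ is computed in time~(\ref{eq:cost}), with $F=F_n$. Moreover, along any sequence of frequencies $f_\star\in[\fmin,F_n]$,
\begin{equation}\label{eq:lin}
n^{3/2}(\hat f_n-f_\star)=\frac{12}{\mu\|s'\|_2^2\,n^{3/2}}\sum_{j=1}^n\left(j-\frac n2\right)s'(f_\star X_j)\,\varepsilon_j+o_p(1)
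\stackrel{\mathcal L}{\longrightarrow}\mathcal N\left(0,\frac{12\sigma^2}{\mu^2\|s'\|_2^2}\right),
\end{equation}
where $\|s'\|_2^2=\int_0^1s'(u)^2du$.
\end{theo}

\begin{proof}[Proof (sketch)]
Uniformly over the band, the periodogram is large only near the harmonics $kf_\star$. Step~1 finds enough of them for their indices to have no common divisor, so Step~2 identifies the index of $\nu_1$. Step~3 follows this harmonic as the sample grows. We show in Section~\ref{sec:prelim} that
\begin{equation}\label{eq:prelim}
\PP\left(|\tilde f-f_\star|\le n^{-4/3}\right)\to1\;.
\end{equation}
At this precision one scoring step gives~(\ref{eq:lin}); see Section~\ref{sec:lin}. The running time is bounded in Section~\ref{sec:time}.
\end{proof}

\begin{remark}
For Gaussian errors, (\ref{eq:lin}) is the linearization of an efficient estimator, and its variance is the semiparametric bound; see \cite{HRR} and the end of Section~2 in \cite{LMR}. For the cumulated periodogram, $\varepsilon_j$ is replaced by $\varepsilon_j+s(f_\star X_j)$. Subtracting $\hat s$ in~(\ref{eq:fhat}) removes the extra term, and no Gram matrix has to be inverted.
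\end{remark}

We turn to the lower bound. For an integer $d$, let $q$ be the least prime with $q\ge d^5$, so that $q\le2d^5$. An \emph{LWE sample} with secret $z\in\zset_q^d$ is a pair $(a,b)$, where $a$ is uniform on $\zset_q^d$ and
$$
b=\langle a,z\rangle/q+\xi\pmod1\;,\qquad\xi\sim\mathcal N(0,d^2/q^2)\text{ independent of }a\;.
$$
The problem $\LWE_d$ is to find $z$, whatever its value, from as many independent samples as one has time to read. The lower bound already holds when everything but the frequency is known and simple:
\begin{enumerate}
\item[(H4)] The shape $s$ is a trigonometric polynomial with rational sine and cosine coefficients. The errors are Gaussian and $\sigma$ is rational. The variable $V_1$ has a density of bounded variation, and can be simulated to $b$ binary places in time polynomial in $b$.
\end{enumerate}
A sinusoid observed in Gaussian noise at Poisson times is an example. We call an estimator $\bar f_n$ \emph{accurate on} an interval $I$ if
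$$
\PP\left(|\bar f_n-f_\star|\le f_\star/10\right)\ge2/3\quad\text{for all }f_\star\in I\;.
$$

\begin{theo}\label{theo:hard}
Assume (H1)--(H4). There is a constant $C$ with the following property. Let $C\le n\le\exp(d)$, and let $\bar f_n$ be computed in time $t$ and accurate on $[n^2,n^2q^d]$. Then a fixed algorithm, which calls $\bar f_n$ as a subroutine, solves $\LWE_d$ in time $(ntd)^C$, with probability tending to one as $d\to\infty$.
\end{theo}

\begin{proof}[Proof (sketch)]
We replace the secret by a short vector and read its coordinates as the digits of an integer $Z$. An LWE sample then becomes a uniform point $u$ together with a noisy value of the phase $Zu$. Running the heat equation backwards converts this phase noise into additive Gaussian noise, with an exponentially small error. Finally, $u$ is placed in the trailing digits of a simulated renewal time. The details are in Section~\ref{sec:hard}.
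\end{proof}

Theorem~\ref{theo:hard} is unconditional. To deduce a lower bound we use an unproved hypothesis.
\begin{enumerate}
\item[(H5)] There is $c_0>0$ such that no classical randomized algorithm solves $\LWE_d$ in time $\exp(c_0d)$, with probability at least $2/3$, for infinitely many $d$.
\end{enumerate}
This is an instance of the usual exponential hardness assumption for LWE with polynomial modulus. See \cite{Reg09} for the link between LWE and worst-case lattice problems, and \citet[Section~3.4]{BBTV} for the assumption and the known algorithms.

\begin{coro}\label{coro}
Assume (H1)--(H5). Let $F_n\ge\max(16,\fmin)$ be powers of two such that $\log_2F_n$ is computable from $n$ in time $O(n)$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that any algorithm which runs in time $t_n\ge n$, and is accurate on $[\fmin,F_n]$ for all large $n$, satisfies $t_n\ge F_n^{c/\log\log F_n}$ for all large $n$.
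\item An algorithm which runs in time polynomial in $n$, and is accurate on $[\fmin,F_n]$ for all large $n$, exists if and only if $\log F_n=O(\log n\log\log n)$. In that case it can be chosen to satisfy~(\ref{eq:lin}).
\end{enumerate}
\end{coro}

Thus locating the frequency of a known sinusoid to within ten percent, and estimating efficiently the frequency of an unknown shape, have the same polynomial-time limit. More generally, when $\log F_n\le(\log n)^{O(1)}$, the optimal running time, including the reading of the data, is $(n+F_n^{1/\log\log n})^{\Theta(1)}$. The constant in this exponent is not determined, and for wider bands the two bounds no longer match. These results are asymptotic. The $o(1)$ term in~(\ref{eq:cost}) decreases very slowly, we report no simulations, and we do not claim a gain over fast transforms at the sample sizes of present surveys.

\section{Detailed proofs}\label{sec:proofs}

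The letter $C$ denotes a constant which may change from line to line. It may depend on $s$, on $\fmin$ and on the laws of $V_1$ and $\varepsilon_1$, but not on $f_\star$, $F_n$, $n$ or $d$. Distances between laws are in total variation, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Technical lemmas}

A \emph{source} on $\zset_M$ is the law of a pair $(a,y)$, where $a$ is uniform on $\zset_M$ and $y$ is a complex number with $|y|\le1$. Its \emph{spectrum} is $g(l)=\PE[y\,e(-la/M)]$, $l\in\zset_M$.

\begin{lemma}\label{lem:diff}
Let $\mathcal D$ be a source on $\zset_M$ with spectrum $g$, and let $B$ divide $M$. There is a source $\mathcal D_1$ on $\zset_{M/B}$ with spectrum
\begin{equation}\label{eq:square}
g_1(\rho)=\sum_{l\equiv\rho\ (\mathrm{mod}\ M/B)}|g(l)|^2\;,\qquad\text{and}\qquad\sum_\rho g_1(\rho)\le1\;.
\end{equation}
From $4R$ independent draws of $\mathcal D$ one obtains $R$ independent draws of $\mathcal D_1$ in $O(R+B)$ operations, outside an event of probability at most $2B\exp\{-R/(12B)\}$.
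\end{lemma}

\begin{proof}
Draw $(a,y)$ from $\mathcal D$, and then $(a',y')$ from $\mathcal D$ conditioned on $a'\equiv a\pmod B$. Let $\mathcal D_1$ be the law of $(b,y\overline{y'})$, where $b=(a-a')/B\in\zset_{M/B}$. The variable $b$ is uniform and independent of $a$. Put $h(x)=\PE[y\mid a=x]=\sum_lg(l)e(lx/M)$. Then
$$
\PE\left[y\overline{y'}\mid b\right]=\frac1M\sum_{x\in\zset_M}h(x)\overline{h(x-Bb)}=\sum_l|g(l)|^2e(lBb/M)\;,
$$
and $\sum_l|g(l)|^2=\PE|h(a)|^2\le1$. This proves~(\ref{eq:square}).

Take $R$ draws of $\mathcal D$ and an independent infinite pool of draws. Match each of the $R$ draws with the first unused element of the pool in the same class modulo $B$. This gives exactly $R$ independent draws of $\mathcal D_1$. Only the first $3R$ elements of the pool are used, unless some class contains more than $3R/(2B)$ of the $R$ draws or fewer than $3R/(2B)$ of these $3R$ elements. Chernoff's bound gives the stated probability.
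\end{proof}

The next lemma uses the martingale decomposition of \citet[Lemma~2]{LMR}, with weights.

\begin{lemma}\label{lem:dev}
Assume (H2) and fix $b>0$. For all $p\ge1$, $a\in\rset^p$ and $x\ge1$,
\begin{align}
\PP\Big(\Big|\sum_{j=1}^pa_je(\nu X_j)\Big|>C_b\,x\|a\|\Big)&\le4\exp(-x^2)\;,\qquad|\nu|\ge b\;,\label{eq:dev1}\\
\PP\Big(\Big|\sum_{j=1}^pe(\nu X_j)\Big|>\frac{Cx\sqrt p}{|\nu|\wedge1}\Big)&\le4\exp(-x^2)\;,\qquad\nu\ne0\;.\label{eq:dev2}
\end{align}
\end{lemma}

\begin{proof}
Put $X_0=0$ and $A_i=\sum_{j=i}^pa_j\Phi(\nu)^{j-i}$. Then
$$
\sum_{j=1}^pa_je(\nu X_j)=\Phi(\nu)A_1+\sum_{i=1}^pA_i\{e(\nu X_i)-\Phi(\nu)e(\nu X_{i-1})\}\;.
$$
The terms of the last sum are martingale differences bounded by $2|A_i|$. Azuma's inequality, applied to the real and imaginary parts, shows that the left-hand side exceeds $5x\|A\|$ in modulus with probability at most $4\exp(-x^2)$. Young's inequality gives $\|A\|\le\|a\|/(1-|\Phi(\nu)|)$, whence~(\ref{eq:dev1}). If all $a_j=1$, then $|A_i|\le2/|1-\Phi(\nu)|$. Now $|1-\Phi(\nu)|\ge(|\nu|\wedge1)/C$, by (H2) away from $0$ and because $\Phi'(0)=2\rmi\pi\mu\neq0$. This gives~(\ref{eq:dev2}).
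\end{proof}

The last lemma says that the trailing digits of the times may be overwritten.

\begin{lemma}\label{lem:times}
Assume (H2), and let $V_1$ have a density $v$ of total variation $\Gamma<\infty$. Let $h>0$, and let $u_1,\dots,u_n$ be i.i.d. uniform on $[0,1)$ and independent of $\{X_j\}$. Then the laws of $(X_j)_{j\le n}$ and $(h\lfloor X_j/h\rfloor+hu_j)_{j\le n}$ are at distance at most $nh\Gamma$.
\end{lemma}

\begin{proof}
The first vector has density $\Pi(x)=\prod_jv(x_j-x_{j-1})$, with $x_0=0$. The second has density $T_1\cdots T_n\Pi$, where $T_j$ averages the $j$th variable over its cell of length $h$. Each $T_j$ is a contraction of $L^1$, so $\|\Pi-T_1\cdots T_n\Pi\|_1\le\sum_j\|\Pi-T_j\Pi\|_1$. Translating $x_j$ by $t$ translates at most two increments, and so changes $\Pi$ by at most $2|t|\Gamma$ in $L^1$. Hence $\|\Pi-T_j\Pi\|_1\le h^{-1}\int_{-h}^h2|t|\Gamma\,dt=2h\Gamma$. The distance between the laws is half the $L^1$ distance.
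\end{proof}

\subsection{Useful intermediary results}

We first describe the periodogram over the whole band.

\begin{prop}\label{prop:unif}
Under the assumptions of Theorem~\ref{theo:CLT}, there are events $\Omega_n$, with $\PP(\Omega_n)\to1$, on which the following hold for all $m\le p\le n$.
\begin{enumerate}[(a)]
\item $X_p\le Cp$, $v_p\ge p^2/C$ and $\sum_{j\le p}(\varepsilon_j^2+Y_j^2)\le Cp$.
\item $|W_p(\nu)|\le C(\log N/p)^{1/2}/(|\nu|\wedge1)$ for $0<|\nu|\le N^3$.
\item If $\fmin/4\le\nu\le2N$ and $k$ is an integer nearest to $\nu/f_\star$, then
$$
\max_{i\le p}\Big|\sum_{j=1}^i\{Y_j-c_ke(kf_\star X_j)\}e(-\nu X_j)\Big|\le Cp^{5/8}\;.
$$
In particular, $\hat c_p(\nu)=c_kW_p(\nu-kf_\star)+O(p^{-3/8})$.
\end{enumerate}
\end{prop}

\begin{proof}
By the strong law of large numbers, $X_p/p\to\mu$, $v_p/p^2\to\mu^2/12$ and $p^{-1}\sum_{j\le p}\varepsilon_j^2\to\sigma^2$ almost surely. As $s$ is bounded and $m\to\infty$, (a) follows.

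Apply~(\ref{eq:dev2}), and~(\ref{eq:dev1}) conditionally on $a_j=\varepsilon_j$, with $x^2=10\log N$. Take a union bound over all sample sizes $i\le n$ and over a grid of mesh $n^{-3}$ in $[-N^3,N^3]$. Under (a), both sums are Lipschitz in $\nu$ with constant $Cn^2$. Thus, with probability tending to one, for all $i\le n$ and $0<|\nu|\le N^3$,
\begin{equation}\label{eq:unif}
\Big|\sum_{j\le i}e(\nu X_j)\Big|\le\frac{C(i\log N)^{1/2}}{|\nu|\wedge1}\;,\qquad
\Big|\sum_{j\le i}\varepsilon_je(\nu X_j)\Big|\le C\Big(\log N\sum_{j\le i}\varepsilon_j^2\Big)^{1/2}+1\;.
\end{equation}
The first bound is trivial for $|\nu|\le1/n$, and the second is asserted only for $|\nu|\ge\fmin/4$. This proves (b).

For (c), expand $s$ in its Fourier series. If $l\ne k$ and $|l|\le n$, then $\fmin/2\le|lf_\star-\nu|\le N^3$, and~(\ref{eq:unif}) applies. The terms with $|l|>n$ contribute at most $n\sum_{|l|>n}|c_l|\le C$. The total is at most $C(p\log N)^{1/2}$, and $\log N\le m^{1/4}\le p^{1/4}$.
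\end{proof}

The next two propositions turn LWE samples into regression data. Put $\beta=d^{-2}$. For an integer $Z$, let $\mathcal C(Z)$ be the law of $(u,\,Zu+\beta G\bmod1)$, where $u$ is uniform on $[0,1)$ and $G$ is an independent standard Gaussian variable. The first proposition is a form of the modulus-dimension tradeoff of \cite{BLPRS}. We prove it because we need a known noise level and an exponentially small error.

\begin{prop}\label{prop:circle}
Let $d$ be large, let $x\in\zset^d$ satisfy $\|x\|^2\le d^4$, and put $Z=\sum_{i=1}^dx_iq^{i-1}$. Knowing $\|x\|^2$ but not $x$, one can transform an LWE sample with secret $x$, in $d^{O(1)}$ operations, into a pair whose law is at distance $O(\exp(-9d))$ from $\mathcal C(Z)$.
\end{prop}

\begin{proof}
Let $\gamma_\tau(u)=\sum_{l\in\zset}\exp(-2\pi^2\tau^2l^2)e(lu)$ be the density of $\tau G$ modulo $1$. Put $\tau^2=d/q^2$ and $\alpha^2=\beta^2-\tau^2\|x\|^2$. Since $\tau^2\|x\|^2\le d^{-5}$, we have
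\begin{equation}\label{eq:alpha}
\alpha^2\ge\beta^2/2\ge\max\{2\tau^2\|x\|^2,\,d^2/q^2\}\;.
\end{equation}
Given the sample $(a,b)$, add independent Gaussian noise to $b$ so that its noise variance becomes $\alpha^2$. Draw $u_{d+1}$ uniformly on $[0,1)$. For $i=d,\dots,1$, draw $u_i$ among the $q$ solutions in $[0,1)$ of $qu_i\equiv u_{i+1}\pmod1$, with probability proportional to $\gamma_\tau(a_i/q-u_i)$. Return $(u,b)$, where $u=u_1$. Note that $u_i\equiv q^{i-1}u$, so that $\sum_ix_iu_i\equiv Zu\pmod1$.

By the Fourier series of $\gamma_\tau$, each of the $d$ normalizing constants equals $q\{1+O(\exp(-2\pi^2d))\}$. Uniform choices of the $u_i$ would make $u$ uniform. Hence, up to a factor $1+O(d\exp(-2\pi^2d))$, the density of $(u,b)$ is
$$
q^{-d}\sum_{a\in\zset_q^d}\gamma_\alpha\left(b-\langle a,x\rangle/q\right)\prod_{i=1}^d\gamma_\tau(a_i/q-u_i)\;.
$$
Expanding all factors and summing over $a$, this equals
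$$
\sum_{k\in\zset}\sum_{j\in\zset^d}\exp\left\{-2\pi^2\left(\alpha^2k^2+\tau^2\|kx+qj\|^2\right)\right\}\,e\Big(kb-\sum_i(kx_i+qj_i)u_i\Big)\;.
$$
The terms with $j=0$ add up to $\gamma_\beta(b-Zu)$, which is the density of $\mathcal C(Z)$. By~(\ref{eq:alpha}),
$$
d\|j\|^2=\tau^2\|qj\|^2\le2\tau^2\|kx+qj\|^2+\alpha^2k^2\;.
$$
The other terms are therefore bounded in total by
$$
\sum_k\exp(-\pi^2\alpha^2k^2)\sum_{j\ne0}\exp(-\pi^2d\|j\|^2)=O\left(d^3\exp(-\pi^2d)\right)\;,
$$
and $\pi^2>9$.
\end{proof}

The second proposition uses rejection sampling from a deconvolved kernel, a device found in \cite{LBP} for other models.

\begin{prop}\label{prop:noise}
Assume (H4) and let $d$ be large. Without knowing $Z$, one can transform $20d$ independent draws of $\mathcal C(Z)$, in $d^{O(1)}$ operations, into a pair whose law is at distance $O(\exp(-9d))$ from that of $(u,s(Zu)+\sigma G)$.
\end{prop}

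\begin{proof}
Let $\phi(y|\theta)$ be the $\mathcal N(s(\theta),\sigma^2)$ density, which is an entire function of $\theta$. Let $\mathcal A=\frac12\partial_\theta^2$, and define
$$
\psi_t(y|\theta)=\sum_{j=0}^{d-1}\frac{(-t)^j}{j!}\mathcal A^j\phi(y|\theta)\;,\qquad\psi=\psi_{\beta^2}\;.
$$
Let $|y|\le d$ and $\theta\in\rset$. For complex $\zeta$ with $|\zeta|\le1/d$, we have $|(y-s(\theta+\zeta))^2-(y-s(\theta))^2|\le C$, so that $|\phi(y|\theta+\zeta)|\le C\phi(y|\theta)$. Cauchy's estimate and the bound $(2j)!/j!\le(2j)^j$ give, for $1\le j\le d$,
\begin{equation}\label{eq:cauchy}
\frac{\beta^{2j}}{j!}|\mathcal A^j\phi(y|\theta)|\le C(\beta^2d^2j)^j\phi(y|\theta)\le Cd^{-j}\phi(y|\theta)\;.
\end{equation}
Hence $0\le\psi\le2\phi$ for $|y|\le d$ and $d$ large.

Let $P_th(\theta)=\PE[h(\theta+\sqrt tG)]$, so that $\partial_tP_t=P_t\mathcal A$. The derivative of $P_t\psi_t$ telescopes:
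$$
\partial_t(P_t\psi_t)=\frac{(-t)^{d-1}}{(d-1)!}P_t\mathcal A^d\phi\;.
$$
Integrating over $[0,\beta^2]$ and using~(\ref{eq:cauchy}) with $j=d$, we get $|P_{\beta^2}\psi-\phi|\le Cd^{-d}$ for $|y|\le d$.

Given a draw $(u,b)$ of $\mathcal C(Z)$, draw $y$ with density $\phi(\cdot|b)$. Accept $(u,y)$ with probability $\mathbf 1_{\{|y|\le d\}}\psi(y|b)/\{2\phi(y|b)\}$. This ratio is computed in $d^{O(1)}$ operations from the Taylor series of $\phi$ at $b$. The sub-probability density of an accepted pair is $\frac12\mathbf 1_{\{|y|\le d\}}P_{\beta^2}\psi(y|Zu)$. Its $L^1$ distance to $\frac12\phi(y|Zu)$ is at most $Cd^{1-d}+C\exp(-d^2/C)$. Return the first accepted pair. The probability of $20d$ rejections is $(1/2+o(1))^{20d}=O(\exp(-9d))$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:peaks}}\label{sec:peaks}

Throughout, $Q$ is large. The assumptions give
\begin{equation}\label{eq:Q}
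2\le1/\lambda\le N^{1/Q}\;,\qquad Q\le\log_2N\;,\qquad\eta\le2^{-Q}\;.
\end{equation}
Call $l\in\{0,\dots,N-1\}$ a \emph{peak} if $|\hat c_n(\theta+lL)|\ge\lambda$.

\smallskip
\emph{Rounding.} Let $M=2^k$ satisfy $128N/\lambda\le M<256N/\lambda$. By~(\ref{eq:Q}), $M\le N^{1+9/Q}\le N^2$. Draw $J$ uniformly in $\{1,\dots,n\}$ and $U$ uniformly in $[0,1)$, and put
\begin{equation}\label{eq:pair}
a=\lfloor MLX_J+U\rfloor\bmod M\;,\qquad y=\frac\lambda{16}\,Y_J\mathbf 1_{\{|Y_J|\le16/\lambda\}}\,e(-\theta X_J)\;.
\end{equation}
Then $|y|\le1$. Let $g(l)=\PE[y\,e(-la/M)]$. Since $\PE[Y_J^2]\le1$, the truncation changes $\hat c_n$ by at most $\lambda/16$. For $0\le l<N$ we also have $|e(-la/M)-e(-lLX_J)|\le2\pi N/M<\lambda/16$. Therefore
\begin{equation}\label{eq:g}
\left|16\,g(l)/\lambda-\hat c_n(\theta+lL)\right|\le\lambda/8\;,\qquad0\le l<N\;.
\end{equation}
At a peak, $|g(l)|\ge7\lambda^2/128\ge\lambda^7$.

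For real $x$ and $\omega$, and with $\sinc t=\sin(\pi t)/(\pi t)$,
$$
\PE\left[e(-\omega\lfloor x+U\rfloor)\right]=\sum_{i\in\zset}\sinc^2(\omega+i)\,e(-(\omega+i)x)\;.
$$
Indeed, $\lfloor x+U\rfloor$ equals the integer $j$ with probability $(1-|x-j|)_+$, and this is Poisson's summation formula for the triangle function. Taking $x=0$ shows that the weights add up to $1$. Thus
$$
\PE[e(-la/M)]=\sum_{i\in\zset}\sinc^2(l/M+i)\,W_n((l+iM)L)\;.
$$
Suppose that $M$ does not divide $l$. The terms with $|l+iM|\le N^3$ contribute at most $\eta$, by~(\ref{eq:window}). The others have $|l/M+i|>N$, and their total weight is at most $1/N\le\eta$. Hence $|\PE[e(-la/M)]|\le2\eta\le\eta^{1/2}$.

\smallskip
\emph{Summing.} Let $w=\lceil12\log N/\log(1/\eta)\rceil\le13\log N/\log(1/\eta)$. Take $w$ independent copies of~(\ref{eq:pair}), add the $a$'s and multiply the $y$'s, to get a pair $(a',y')$. By Fourier inversion, the law of $a'$ is within $M\eta^{w/2}\le N^{-4}$ of the uniform law. Coupling $a'$ with a uniform variable, we see that the law of $(a',y')$ is within $N^{-4}$ of a source $\mathcal D$ on $\zset_M$. Since $\PE[y'e(-la'/M)]=g(l)^w$, the spectrum of $\mathcal D$ at a peak has modulus at least
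$$
\lambda^{7w}-2N^{-4}\ge N^{-91/Q}-2N^{-4}\ge N^{-92/Q}\;.
$$
The algorithm will use fewer than $N$ pairs $(a',y')$. At the price of an error probability $N^{-3}$, we may assume that they are draws of $\mathcal D$.

\smallskip
\emph{Differencing.} Put
$$
r=\lfloor\log_2Q-3\log_2\log_2Q\rfloor,\quad\tau=N^{-92/(\log_2Q)^3},\quad B=2^{\lceil k/r\rceil},\quad R=\lceil200B\tau^{-2}\log N\rceil\;.
$$
For $i=1,\dots,k$, write $2^{k-i}$ as a product of $r$ powers of two, each between $1$ and $B$. Apply Lemma~\ref{lem:diff} $r$ times, with these factors, starting from $\mathcal D$. This gives a source on $\zset_{2^i}$ whose spectrum $g_i$ satisfies, by~(\ref{eq:square}),
\begin{equation}\label{eq:weights}
g_i\ge0\;,\qquad\sum_\rho g_i(\rho)\le1\;,\qquad g_i(l\bmod2^i)\ge N^{-92\cdot2^r/Q}\ge\tau\quad\text{for every peak }l\;.
\end{equation}
From $4^rR$ draws of $\mathcal D$ we obtain $R$ draws of this source. Let $\hat g_i(\rho)$ be the real part of their empirical spectrum at $\rho$. By Lemma~\ref{lem:diff} and Hoeffding's inequality, all the draws succeed and $|\hat g_i(\rho)-g_i(\rho)|\le\tau/4$ for all $i$ and $\rho$, outside an event of probability at most
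$$
2krB\exp\{-R/(12B)\}+4M\exp(-R\tau^2/32)\le N^{-3}\;.
$$

\emph{Tree search.} Let $S_0=\{0\}$. Given $S_{i-1}$, evaluate $\hat g_i$ at the two lifts to $\zset_{2^i}$ of each element of $S_{i-1}$. Let $S_i$ consist of the lifts for which $\hat g_i\ge3\tau/4$, and stop if $|S_i|>2/\tau$. Outside the exceptional event, $g_i\ge\tau/2$ on $S_i$. By~(\ref{eq:weights}), the search is then never stopped, and $S_k$ contains all the peaks.

Finally, for each $l\in S_k$ with $0\le l<N$, estimate $16g(l)/\lambda$ from $O(\lambda^{-4}\log N)$ new copies of~(\ref{eq:pair}). With probability at least $1-N^{-3}$, all the errors are at most $\lambda/8$. Keep $l$ if the estimate has modulus at least $3\lambda/4$. By~(\ref{eq:g}), the resulting set has the required property. The total error probability is at most $3N^{-3}\le1/N$.

\smallskip
\emph{Cost.} By~(\ref{eq:Q}), $4^r\le(\log_2N)^2$, while $k$ and $w$ are $O(\log N)$. The number of operations is thus at most $(\log N)^{O(1)}M^{1/r}\tau^{-3}\lambda^{-4}$. Moreover $\log\log N/\log N=O(\log Q/Q)$, again by~(\ref{eq:Q}). The cost is therefore at most $N$ to the power
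$$
\frac{1+9/Q}r+\frac{276}{(\log_2Q)^3}+O\left(\frac{\log Q}Q\right)\;,
$$
with an absolute constant in the last term. This is at most $(1+\delta)/\log_2Q$ for $Q\ge Q_\delta$. \qed

\subsection{Proof of Eq.~(\ref{eq:prelim})}\label{sec:prelim}

We work on $\Omega_n$, with $n$ large. By~(\ref{eq:tuning}), every power of $K$ is negligible with respect to every positive power of $m$.

\smallskip
\emph{Step 1.} Proposition~\ref{prop:unif}(b) with $p=m^3$ gives
\begin{equation}\label{eq:Wm}
|W_{m^3}(\nu)|\le Cm^{-11/8}/(|\nu|\wedge1)\;,\qquad0<|\nu|\le N^3\;.
\end{equation}
Together with part (a), this shows that Theorem~\ref{theo:peaks} applies, with
\begin{equation}\label{eq:Qn}
Q=\frac{\log m}{2\log K}\;,\qquad\log_2Q\ge(1-o(1))\log_2\log n\;.
\end{equation}
All $m^6$ calls succeed, except with probability $m^6/N\le1/n$. Assume that they do. Then $\mathcal L$ contains every point of $m^{-6}\zset\cap[\fmin/2,N)$ at which $|\hat c_{m^3}|\ge1/K$, and $|\hat c_{m^3}|\ge1/(2K)$ on $\mathcal L$.

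Let $\nu\in\mathcal L$, and let $k=k(\nu)\ge0$ be an integer nearest to $\nu/f_\star$. By Proposition~\ref{prop:unif}(c), $|c_k||W_{m^3}(\nu-kf_\star)|\ge1/(4K)$. It follows that
\begin{equation}\label{eq:list}
|c_k|\ge1/(4K)\;,\qquad|\nu-kf_\star|\le m^{-5/4}\;,\qquad1\le k\le K\;.
\end{equation}
Indeed, if the second bound failed, (\ref{eq:Wm}) would give $|W_{m^3}(\nu-kf_\star)|\le Cm^{-1/8}$. That bound excludes $k=0$, since $\nu\ge\fmin/2$. The first bound excludes $k>K$, since $l|c_l|\to0$.

Conversely, fix $k\ge1$ with $c_k\ne0$, and let $\nu$ be a grid point nearest to $kf_\star$. Then $W_{m^3}(\nu-kf_\star)=1+O(m^{-3})$, so $\nu\in\mathcal L$ for large $n$. As $s$ has least period $1$, some fixed finite set of such indices $k$ has greatest common divisor $1$. Hence $\gcd\{k(\nu):\nu\in\mathcal L\}=1$.

\smallskip
\emph{Step 2.} Let $k_1=k(\nu_1)$. For $k\le K$, $l\le K^2$ and $\nu\in\mathcal L$, (\ref{eq:list}) gives
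$$
k\nu-l\nu_1=\{k\,k(\nu)-lk_1\}f_\star+o(1/m)\;.
$$
Since $f_\star\ge\fmin$, we have $|k\nu-l\nu_1|\le1/m$ if and only if $k\,k(\nu)=lk_1$. So $k$ passes the test if and only if $k_1$ divides $k\,k(\nu)$ for all $\nu\in\mathcal L$, that is, if and only if $k_1$ divides $k$. Thus $\hat k=k_1$.

\smallskip
\emph{Step 3.} Let $\nu$ be the value before the update with sample size $p$, and let $\Delta=k_1f_\star-\nu$. We show by induction that $p|\Delta|\le p^{-1/4}$. For $p=m$ this is~(\ref{eq:list}). Assume it for $p$, and put $\omega=c_{k_1}e(\Delta\bar X_p)$, so that $|\omega|\ge1/(4K)$. Expand $e(\Delta(X_j-\bar X_p))$ to first order, with remainder $O(p^2\Delta^2)=O(p^{-1/2})$. Proposition~\ref{prop:unif}(c) then gives
$$
\hat c_p(\nu)=\omega\{1+O(Kp^{-3/8})\}\;,\qquad\hat d_p(\nu)=\omega\{2\rmi\pi\Delta v_p+O(Kp^{5/8})\}\;.
$$
For the second relation we used summation by parts, the weights $X_j-\bar X_p$ being monotone in $j$ and $O(p)$. Since $v_p$ is of exact order $p^2$, the increment of $\nu$ is $\Delta+O(Kp^{-11/8})$. The new error is therefore at most $p^{-4/3}$. The next sample size $p'$ is at most $2p$, and $p'p^{-4/3}\le(p')^{-1/4}$ for large $m$. This completes the induction. The last update, with $p=n$, gives~(\ref{eq:prelim}). \qed

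\subsection{Proof of Eq.~(\ref{eq:lin})}\label{sec:lin}

Put $\Delta=f_\star-\tilde f$ and $\theta_j=f_\star X_j$. Define $\tilde s(u)=\hat s(u-\Delta\bar X_n)$, so that $\hat s(\tilde fX_j)=\tilde s(\theta_j-\Delta t_j)$. The Fourier coefficients of $\tilde s$ are
$$
\tilde c_k=\frac1n\sum_{j=1}^nY_j\,e(-k\theta_j)\,e(k\Delta t_j)\;,\qquad|k|\le K\;.
$$
On $\Omega_n\cap\{|\Delta|\le n^{-4/3}\}$, they differ from $\hat c_n(kf_\star)$ by $O(Kn^{-1/3})$. Use Proposition~\ref{prop:unif}(c) and conjugation for $k\ne0$. For $k=0$, (\ref{eq:dev1}) and (H3) give $\hat c_n(0)=c_0+O_p(n^{-1/2})$. We may therefore restrict attention to a subset of $\Omega_n$, of probability tending to one, on which
\begin{equation}\label{eq:coef}
|\Delta|\le n^{-4/3}\quad\text{and}\quad\max_{|k|\le K}|\tilde c_k-c_k|\le K^2n^{-1/3}\;.
\end{equation}

Say that a random $1$-periodic function $g$ has \emph{size} $b_n$ if, on this event, its Fourier coefficients $g_k$ are dominated in modulus by deterministic numbers whose sum is $O(b_n)$. Sizes multiply under products. By (H1) and~(\ref{eq:coef}), the functions $\tilde s-s$ and $\tilde s'-s'$ have size $o(1)$. The functions $\tilde s,\tilde s',\tilde s'',\tilde s'''$ have sizes $1,1,K,K^2$. We claim that, for $r=1,2$ and $g$ of size $b_n$,
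\begin{equation}\label{eq:size}
\sum_{j=1}^nt_j^r\{g(\theta_j)-g_0\}=O_p(b_nn^{r+1/2})\;,\qquad\sum_{j=1}^nt_j^rg(\theta_j)\varepsilon_j=O_p(b_nn^{r+1/2})\;.
\end{equation}
By domination, it suffices to bound the expected moduli by $Cn^{r+1/2}$ when $g(u)=e(ku)$, uniformly in $k$. Let $\bar t_j=\mu(j-n/2)$. By (H2), $\PE(t_j-\bar t_j)^2\le Cn$, whence $\PE|t_j^r-\bar t_j^r|\le Cn^{r-1/2}$. The first bound then follows from~(\ref{eq:dev1}) with $a_j=\bar t_j^r$ and $\nu=kf_\star$, $k\neq0$. Conditioning on the times bounds the second expectation by $\sigma\sqrt n\,\PE[X_n^r]$. This proves~(\ref{eq:size}).

Define
$$
\Psi(h)=\sum_{j=1}^nt_j\,\tilde s'(\theta_j-ht_j)\{Y_j-\tilde s(\theta_j-ht_j)\}\;,\qquad D(h)=\sum_{j=1}^nt_j^2\,\tilde s'(\theta_j-ht_j)^2\;.
$$
By~(\ref{eq:fhat}),
\begin{equation}\label{eq:ratio}
\hat f_n-f_\star=\{\Psi(\Delta)-\Delta D(\Delta)\}/D(\Delta)\;.
\end{equation}
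Uniformly in $h$, we have $|\Psi''(h)|+|D'(h)|\le CK^2n^4$. Moreover,
$$
D(0)-\Psi'(0)=\sum_{j=1}^nt_j^2\,\tilde s''(\theta_j)\{\varepsilon_j+(s-\tilde s)(\theta_j)\}=O_p(Kn^{5/2}+K^3n^{8/3})\;.
$$
Here we used~(\ref{eq:size}) and the bound $\int_0^1\tilde s''(s-\tilde s)=O(K^3n^{-1/3})$. The latter follows from~(\ref{eq:coef}), because $\tilde s''$ has degree at most $K$. Taylor's formula now gives
$$
\Psi(\Delta)-\Delta D(\Delta)=\Psi(0)+O_p(K^3n^{4/3})\;,\qquad D(\Delta)=D(0)+o_p(n^3)\;.
$$
Apply~(\ref{eq:size}) to $\tilde s'-s'$ and $\tilde s'(s-\tilde s)$, which have size $o(1)$, and to $(\tilde s')^2$. Since $\sum_jt_j=0$ and $n^{-3}\sum_jt_j^2\to\mu^2/12$, we obtain
$$
\Psi(0)=\sum_{j=1}^nt_j\,s'(\theta_j)\varepsilon_j+o_p(n^{3/2})\;,\qquad D(0)=\frac{n^3\mu^2\|s'\|_2^2}{12}+o_p(n^3)\;.
$$
Replacing $t_j$ by $\bar t_j$ in the last sum changes it by $O_p(n)$. With~(\ref{eq:ratio}), this proves the linearization in~(\ref{eq:lin}).

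Given the times, $n^{-3/2}\sum_j(j-n/2)s'(\theta_j)\varepsilon_j$ is a weighted sum of i.i.d. variables whose weights are $O(n^{-1/2})$. By~(\ref{eq:dev1}), the sum of the squared weights tends to $\|s'\|_2^2/12$ in probability. Lindeberg's theorem gives the Gaussian limit. \qed

\subsection{Proof of the bound~(\ref{eq:cost})}\label{sec:time}

Let $T=n+F_n^{1/\log_2\log n}$. Then $\log N\le C(\log T)^2$, so $m$, $K$ and $\log N$ are all $T^{o(1)}$. By Theorem~\ref{theo:peaks} and~(\ref{eq:Qn}), Step~1 takes at most $m^6N^{(1+o(1))/\log_2\log n}\le T^{1+o(1)}$ operations. This also bounds $|\mathcal L|$. Steps 2, 3 and 4 take $O(K^3|\mathcal L|)$, $O(n)$ and $O(nK)$ operations.

On the events used above, all the numbers involved, and the reciprocals of all the denominators, are at most $N^C$. It is enough to carry $C'\log N$ binary places, with $C'$ large. The law of each $a$ in~(\ref{eq:pair}) then changes by at most $N^{-5}$, and so does each computed average and each update. These errors are absorbed in the bounds of the preceding sections. An operation thus takes time $(\log N)^{O(1)}=T^{o(1)}$. If some number exceeds the stated range, we stop and return $\fmin$, which does not affect~(\ref{eq:lin}). This completes the proof of Theorem~\ref{theo:CLT}. \qed

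\subsection{Proofs of Theorem~\ref{theo:hard} and Corollary~\ref{coro}}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{theo:hard}]
\emph{A short secret.} We use the transformation of \cite{ACPS}. Draw $d$ samples $(a_i,b_i)$, with errors $\xi_i$, and let $A$ be the matrix with rows $a_i$. It is invertible modulo $q$ with probability $1-O(1/q)$. Round each $qb_i$ to the nearest integer. The resulting vector is $\bar b\equiv Az+x\pmod q$, where $x_i$ is the integer nearest to $q\xi_i$. Since $\PE\|x\|^2\le3d^3$, we have $\|x\|^2\le d^4$ with probability $1-O(1/d)$. Condition on these $d$ samples and assume that both events hold. For a new sample $(a,b)$ with error $\xi$, put
$$
a'=-(A^T)^{-1}a\;,\qquad b'=b+\langle a',\bar b\rangle/q\equiv\langle a',x\rangle/q+\xi\pmod1\;.
$$
This is an LWE sample with secret $x$. Since $|x_i|<q/2$, the integer $Z=\sum_ix_iq^{i-1}$ satisfies $|Z|<q^d/2$ and determines $x$, hence $z$. We run what follows for each of the $d^4+1$ possible values of $\|x\|^2$, and analyze the run with the right value.

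\smallskip
\emph{Simulating the model.} Suppose we know that $Z_0<Z\le Z_0+H$, for integers $Z_0$ and $2\le H\le q^d$. Initially this holds with $H=q^d$. Proposition~\ref{prop:circle} provides approximate draws $(u,b)$ of $\mathcal C(Z)$, and replacing $b$ by $b-Z_0u$ turns $\mathcal C(Z)$ into $\mathcal C(Z-Z_0)$. Proposition~\ref{prop:noise} then provides $n$ pairs whose joint law is within $O(n\exp(-9d))$ of that of
$$
(u_j,Y_j)\;,\qquad Y_j=s((Z-Z_0)u_j)+\varepsilon_j\;,\qquad j=1,\dots,n\;,
$$
with independent uniform $u_j$ and independent $\mathcal N(0,\sigma^2)$ errors. Simulate an independent renewal process $\{X_j^\circ\}$ and put
$$
X_j=n^{-2}\left(\lfloor n^2X_j^\circ\rfloor+u_j\right)\;,\qquad f_\star=n^2(Z-Z_0)\in[n^2,n^2q^d]\;.
$$
Then $f_\star X_j\equiv(Z-Z_0)u_j\pmod1$, so that $Y_j=s(f_\star X_j)+\varepsilon_j$. By Lemma~\ref{lem:times}, the law of the simulated data is within $O(1/n+n\exp(-9d))$ of model~(\ref{eq:Y}). If $C\le n\le\exp(d)$ with $C$ large, it follows that $|n^{-2}\bar f_n-(Z-Z_0)|\le H/10$ with probability at least $3/5$.

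\smallskip
\emph{Finding the secret.} The median of $2d+1$ independent repetitions satisfies the same bound, except with probability $\exp(-d/25)$. This confines $Z$ to at most $\lfloor H/5\rfloor+1\le H/2$ consecutive integers. After $O(d\log q)$ rounds with new samples, $Z$ is known with probability tending to one.

We now have at most $d^4+1$ candidates $z'$ for $z$. Test each on $d$ new samples, and return one for which all the numbers $b-\langle a,z'\rangle/q$ are within $1/10$ of an integer, if there is one. The true secret passes with probability tending to one. If $z'\ne z$, then $\langle a,z-z'\rangle$ is uniform on $\zset_q$, so $z'$ passes with probability at most $(1/5+1/q)^d\le4^{-d}$.

The algorithm makes $d^{O(1)}$ calls to $\bar f_n$ and $nd^{O(1)}$ other operations. We described it with exact real numbers, but $\bar f_n$ reads at most $t$ binary places of each observation. Each discrete decision (a rounding, a choice of $u_i$, an acceptance, a test, or a digit read by $\bar f_n$) compares a random variable whose density is at most $(nd)^{O(1)}$ with thresholds. Carrying $(ntd)^{O(1)}$ binary places therefore reproduces all these decisions, except with probability $o(1)$. The total time is $(ntd)^{O(1)}$.
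\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
(i) Let $c\in(0,1/14]$ be rational, and suppose that $t_n<F_n^{c/\log\log F_n}$ for infinitely many $n$. Along these $n$, we have $F_n\to\infty$, because $t_n\ge n$. Put $d=\lfloor\log F_n/(7\log\log F_n)\rfloor$. For large such $n$,
$$
q^d\le d^{6d}\le F_n^{6/7}\;,\qquad\fmin\le n^2\le F_n^{1/7}\;,\qquad n\le t_n\le\exp(8cd)\le\exp(d)\;.
$$
So Theorem~\ref{theo:hard} applies to this pair $(n,d)$.

Consider the following algorithm for $\LWE_d$. Run the reduction for every $n\le\exp(8cd)$, stopping each call to the estimator after time $\exp(8cd)$, and return any candidate which passes the final test. A wrong candidate passes with probability at most $(d^4+1)\exp(d)4^{-d}\to0$. Hence the algorithm succeeds with probability at least $2/3$ for infinitely many $d$. Its running time is at most $d^{C'}\exp(C'cd)$, where $C'$ does not depend on $c$. This contradicts (H5) if $c<c_0/C'$.

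(ii) If $\log F_n=O(\log n\log\log n)$, then~(\ref{eq:cost}) is polynomial in $n$. The estimator $\hat f_n$ is accurate for large $n$, since~(\ref{eq:lin}) holds along every sequence of frequencies in the band. Conversely, if $t_n$ is polynomial in $n$, then (i) gives $\log F_n/\log\log F_n=O(\log n)$. This implies $\log\log F_n=O(\log\log n)$, and so $\log F_n=O(\log n\log\log n)$.
\end{proof}

\end{document}
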